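\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title{Schur indices of class $\mathcal S$ and Kac polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F50; Secondary 16G20, 17B67, 17B69}
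\keywords{Quasi-Jacobi forms, lattice sums, vertex algebras of class $\mathcal S$, quiver varieties, Kac polynomials}

\begin{document}

\begin{abstract}
The characters of the genus zero class-$\mathcal S$ vertex algebras of type~$A$ are quasi-Jacobi forms of mixed weight. We determine the representation of the Jacobi group generated by such a character, in every rank and for any number of punctures. The spectral flows of the character span a copy of the cohomology ring of a star-shaped quiver variety~$\cQ$. Together with their modular transforms they span $\bigoplus_m H^{2m}(\cQ)\otimes\Sym^{p-m}(\C^2)$, where $2p=\dim\cQ$. Hence the Jordan blocks of $\tau\mapsto\tau+1$ are counted by the coefficients of a Kac polynomial, and the number of Jacobi forms in the representation is a root multiplicity of a Kac--Moody algebra. The same holds for arbitrary regular punctures, as long as one of them is full.

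This establishes, for these theories, the relation between logarithmic characters and the Coulomb branch that Pan and Yan conjectured for~$\mathfrak{sl}_2$. The proof shows that the linear relations among the spectral flows and the relations among the tautological classes of~$\cQ$ are given by one and the same condition on partial fractions.
\end{abstract}
\maketitle

\section{Introduction}

The characters of a rational vertex algebra span a representation of the modular group, which is one of its basic invariants. For the vertex algebras attached to four-dimensional superconformal field theories the corresponding representation is in general logarithmic~\cite{BR}, and it has been computed in few cases. It is expected to reflect the topology of the Coulomb branch of the theory, although the vertex algebra is usually regarded as a quantization of the Higgs branch~\cite{PY,LPY}.

We study this problem for the genus zero vertex algebras of class~$\mathcal S$ and type~$\mathfrak{sl}_n$ with $\ell\geq3$ punctures, constructed by Arakawa~\cite{Ara}. Let $\h:=\{u\in\C^n:u_1+\dots+u_n=0\}$ with $n\geq2$. Let $Q\subset P\subset\h$ be the root and weight lattices, $P_+$ the set of dominant weights, $\rho$ the Weyl vector and $W:=S_n$. We put
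\[
k:=\ell-2,\qquad r:=n-1,\qquad p:=k\tbinom n2-r,
\]
and, with $e(x):=e^{2\pi\mathrm ix}$ and $u_{ij}:=u_i-u_j$,
\[
\Delta(u):=\prod_{i<j}u_{ij},\qquad D(u):=\prod_{i<j}\bigl(e(-u_{ij}/2)-e(u_{ij}/2)\bigr).
\]
Our main object is the lattice sum
\begin{equation}\label{eq:N}
N(\bm z;\tau):=\sum_{\lambda\in\rho+P_+}D(\lambda\tau)^{-k}\prod_{s=1}^\ell\ \sum_{w\in W}\sgn(w)\,e(w\lambda\cdot z_s),
\qquad \bm z=(z_1,\dots,z_\ell)\in\h^\ell .
\end{equation}
It converges if the imaginary part of $\bm z$ is small, and it continues meromorphically. By~\cite{Ara}, the normalized character of the vertex algebra, known in physics as the flavored Schur index~\cite{GRRY}, is a constant multiple of
\begin{equation}\label{eq:char}
\eta(\tau)^{-2r}\prod_{s=1}^\ell\prod_{i<j}\frac{\eta(\tau)}{\vartheta(z_{s,i}-z_{s,j};\tau)}\cdot N(\bm z;\tau),
\end{equation}
where $\eta$ is the Dedekind eta function and $\vartheta$ the odd Jacobi theta function. The leading Taylor coefficient of $N$ at $\bm z=0$ is, up to a constant, the series
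\[
F_{\mathfrak{sl}_n,\ell,k}(\tau)=\sum_{\lambda\in P_+}\dim(V_\lambda)^\ell\,D\bigl((\lambda+\rho)\tau\bigr)^{-k}.
\]
Milas and van Ittersum~\cite{MvI} proved that this series is quasimodular, by showing that sums such as~\eqref{eq:N} are quasi-Jacobi forms of mixed weight. The transforms of $N$ therefore span a space of finite dimension. The purpose of this paper is to identify that space.

The factor in front of $N$ in~\eqref{eq:char} is a Jacobi form of weight $-r$ with a multiplier. So the weight zero action on characters corresponds to the weight $r$ action
\[
(\phi|\gamma)(\bm z;\tau):=(c\tau+d)^{-r}\phi\Bigl(\frac{\bm z}{c\tau+d};\gamma\tau\Bigr),\qquad
\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\SL_2(\Z),
\]
on their numerators. Let $L:=\{\bm\nu\in P^\ell:\nu_1+\dots+\nu_\ell\in Q\}$. Put $\bm\delta:=0$ if $kr$ is even, and $\bm\delta:=(\rho,0,\dots,0)$ if $kr$ is odd. In the second case the vertex algebra is half-integrally graded, and the shift by $\bm\delta\tau$ passes to its Ramond sector. We call the functions
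\[
N(\bm z+\bm\nu\tau;\tau)\qquad(\bm\nu\in\bm\delta+L)
\]
the \emph{spectral flows} of $N$. Let $\cV_0$ be their span, and let $\cV$ be the span of all $\phi|\gamma$ with $\phi\in\cV_0$ and $\gamma\in\SL_2(\Z)$. Thus $\cV$ is the representation of the Jacobi group $\SL_2(\Z)\ltimes L^2$ generated by $N(\bm z+\bm\delta\tau;\tau)$.

The answer involves the star-shaped quiver with $\ell$ legs of length $n-1$. Let $\alpha$ be the dimension vector with entry $n$ at the center and entries $n-1,\dots,1$ along each leg, and let $\cQ$ be the associated smooth Nakajima quiver variety, of dimension $2p$ (see Section~\ref{sec:criterion}). The \emph{Kac polynomial} $A_\alpha(y)$ counts the absolutely indecomposable representations of dimension $\alpha$ over the field with $y$ elements~\cite{Kac}. By a theorem of Crawley-Boevey and Van den Bergh~\cite{CBV},
\begin{equation}\label{eq:Kac}
A_\alpha(y)=\sum_{m=0}^p\dim H^{2m}(\cQ)\,y^{p-m},
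\end{equation}
and $A_\alpha(0)$ is the multiplicity of $\alpha$ as a root of the Kac--Moody algebra of the quiver. Cohomology is taken with complex coefficients throughout.

\begin{thm}\label{thm:main1}
Let $n\geq2$ and $\ell\geq3$.
\begin{enumerate}[label={\upshape(\arabic*)},leftmargin=*]
\item The translations $\bm z\mapsto\bm z+\bm\nu\tau$ with $\bm\nu\in L$ generate a subalgebra of $\operatorname{End}(\cV_0)$ isomorphic to the ring $H^*(\cQ)$, and $\cV_0$ is free of rank one over it.
\item There is an isomorphism of representations of $\SL_2(\Z)$
\[
\cV\;\cong\;\bigoplus_{m=0}^pH^{2m}(\cQ)\otimes\Sym^{p-m}(\C^2),
\]
where the group acts trivially on $H^{2m}(\cQ)$.
\end{enumerate}
In particular, the number of Jordan blocks of size $m+1$ of $\tau\mapsto\tau+1$ on $\cV$ is the coefficient of $y^m$ in $A_\alpha(y)$.
\end{thm}

It follows that $\dim\cV_0=A_\alpha(1)$ and $\dim\cV=A_\alpha(1)+A_\alpha'(1)$, and that the Jacobi forms in $\cV$ form a subspace whose dimension is the root multiplicity of $\alpha$. For example, for $(n,\ell)=(4,3)$ one has $A_\alpha(y)=y^3+9y^2+43y+108$, so that a single character generates a representation of dimension~$225$.

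The theorem extends to other regular punctures. Let $\bm\mu=(\mu^1,\dots,\mu^\ell)$ be partitions of $n$ with $\mu^1=(1,\dots,1)$, that is, the first puncture is full. Let $W_{\bm\mu}\subset W^\ell$ be the product of the corresponding Young subgroups and $\h_{\bm\mu}\subset\h^\ell$ its fixed space. We write $\cV_{\bm\mu}$ for the space of restrictions to $\h_{\bm\mu}$ of the functions in $\cV$; we shall see that these restrictions are defined. Up to an explicit theta quotient and a shift of $\bm z$ by a rational multiple of $\tau$, this space contains the Schur index of the theory with punctures $\bm\mu$~\cite{GRRY} and its vortex defect indices~\cite{GRR}. Let $\alpha_{\bm\mu}$ be the dimension vector with $n$ at the center whose $s$th leg carries the partial sums $\mu^s_1,\ \mu^s_1+\mu^s_2,\dots$ that are smaller than $n$, increasing towards the center. Its quiver variety $\cQ_{\bm\mu}$ is empty or of dimension $2p_{\bm\mu}$, where $p_{\bm\mu}:=p-\sum_{s,i}\binom{\mu^s_i}2$, and~\eqref{eq:Kac} holds for it as well.

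\begin{thm}\label{thm:main2}
There is an isomorphism of representations of $\SL_2(\Z)$
\[
\cV_{\bm\mu}\;\cong\;\bigoplus_{m=0}^{p_{\bm\mu}}H^{2m}(\cQ_{\bm\mu})\otimes\Sym^{p_{\bm\mu}-m}(\C^2).
\]
The Jordan blocks of $\tau\mapsto\tau+1$ on $\cV_{\bm\mu}$ are counted by the coefficients of $A_{\alpha_{\bm\mu}}(y)$.
\end{thm}

We also obtain a bound for the character without elliptic variables, which by~\eqref{eq:char} is $\eta^{-2\kappa}F_{\mathfrak{sl}_n,\ell,k}$ with $\kappa:=r+\ell\binom n2$.

\begin{cor}\label{cor:unflavored}
Let $\Gamma:=\SL_2(\Z)$ if $kr$ is even and $\Gamma:=\Gamma^0(2)$ if $kr$ is odd. The functions $(c\tau+d)^{-\kappa}F_{\mathfrak{sl}_n,\ell,k}(\gamma\tau)$ with $\gamma\in\Gamma$ span a space of dimension at most $\lfloor(p+2)^2/4\rfloor$.
\end{cor}

For $n=2$ this number is $\lfloor(\ell-1)^2/4\rfloor$, the dimension predicted by Beem, Razamat and Singh~\cite[(37)]{BRS}.

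Let us describe the earlier work on this question. For $n=2$, Pan and Peelaers~\cite{PP} found a closed formula for the index, and Pan and Yang~\cite{PYa} computed its modular orbit. Pan and Yan~\cite{PY} then conjectured, for $n=2$ and any genus, that the Jordan type of the space of characters can be read off from the Hitchin moduli space, or from the pure part of the mixed Hodge polynomial of the character variety; they also discuss extensions to higher rank. Li, Pan and Yan~\cite{LPY} established the second description for $\mathcal N=4$ Yang--Mills theory with gauge group $SU(n)$, and list class-$\mathcal S$ theories of higher rank as an open case. In both papers the pure part is computed from the formula of Hausel, Letellier and Rodriguez Villegas, whose pure specialization is the Kac polynomial~\cite{HLV}. Theorems~\ref{thm:main1} and~\ref{thm:main2} therefore give the predicted Jordan type in genus zero and every rank. Here we take the space of characters to be the one generated by the vacuum character. We do not prove that it contains the character of every module.

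The proof has an analytic and a geometric half. To each polynomial $f$ on $\h^\ell$ we attach a quasi-Jacobi form $N_f$, in such a way that spectral flow becomes multiplication of $f$ by an exponential. By studying poles we show that $N_f=0$ exactly when $f$ lies in an explicit ideal $\cI$, defined by a condition on partial fractions. We then show that $\C[\h^\ell]/\cI$ is the cohomology ring of~$\cQ$.

The first half adapts the residue method of Szenes~\cite{Sze} and of Brion and Vergne~\cite{BV} to elliptic functions, and does not use the results of~\cite{MvI}. The second half rests on theorems of Nakajima~\cite{Nak} and of McGerty and Nevins~\cite{MN}, together with the familiar contour integral formula for Hecke correspondences (cf.~\cite{Neg}). Related descriptions of cohomology rings were given by Hausel and Sturmfels for toric hyperk\"ahler varieties~\cite{HS}, and by Letellier and Rodriguez Villegas, who realize a zonotopal algebra as the cohomology of a variety attached to a star-shaped quiver~\cite{LV}.

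Section~\ref{sec:prelim} contains the facts on partial fractions and elliptic functions that we need. In Section~\ref{sec:forms} we construct the forms $N_f$ and find all linear relations among them. Section~\ref{sec:quiver} treats quiver varieties and completes the proofs. Appendix~\ref{sec:examples} gives examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partial fractions}
We regard functions on $\h$ as functions on $\C^n$ that are invariant under simultaneous translation of all coordinates. Let $\mathcal R$ be the space of germs at $0\in\h$ of meromorphic functions with poles only on the hyperplanes $u_{ij}=0$.

\begin{defn}
A germ is \emph{degenerate} if it is a finite sum of germs $h\in\mathcal R$, for each of which there is a non-empty proper subset $I\subset\{1,\dots,n\}$ such that $h$ has no pole along $u_{ij}=0$ for $i\in I$ and $j\notin I$. We write $\cG$ for the quotient of $\mathcal R$ by the degenerate germs, and $[h]$ for the class of $h$. For $n=1$ we have $\cG=\mathcal R=\C$.
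\end{defn}

The space $\cG$ is a module over the holomorphic germs. For an oriented edge $e=(i,j)$ put $u_e:=u_{ij}$. If $T$ is a tree with vertex set $\{1,\dots,n\}$, then the $u_e$ with $e\in T$ are coordinates on~$\h$, and we call $\prod_{e\in T}u_e^{-m_e-1}$ with $m_e\geq0$ a \emph{tree fraction}. For $\sigma\in S_n$ with $\sigma(1)=1$ let
\[
\omega_\sigma:=\prod_{i=2}^n\frac1{u_{\sigma(i)}-u_{\sigma(i-1)}},\qquad
\oint_\sigma h:=\frac1{(2\pi\mathrm i)^r}\oint\!\cdots\!\oint h\,du_2\cdots du_n .
\]
In the integral $u_1=0$, and the other variables run over small circles with $|u_{\sigma(2)}|<\dots<|u_{\sigma(n)}|$. The next lemma is standard (cf.~\cite{Sze,BV}).

\begin{lem}\label{lem:pf}\leavevmode
\begin{enumerate}[label={\upshape(\arabic*)},leftmargin=*]
\item The tree fractions span $\cG$. We have $\cG=\bigoplus_{m\geq0}\cG_m$, where the component $[h]_m$ of $[h]$ is the class of the homogeneous part of $h$ of degree $-r-m$.
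\item The classes $[\omega_\sigma]$ form a basis of $\cG_0$, and the functionals $\oint_\sigma$ form the dual basis.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Order the edges. If the edges in the denominator of a germ contain a cycle with largest edge $e_0$, then $1=\sum\pm u_e/u_{e_0}$, the sum being over the other edges of the cycle. Multiplying by this identity replaces, in each term, a factor of the denominator by a larger one. After finitely many steps every denominator is supported on a forest. If the forest is disconnected, the term is degenerate. If it is a tree, we expand the numerator in the coordinates $u_e$ and obtain finitely many tree fractions and a degenerate remainder. The homogeneous parts of a degenerate germ are degenerate, which gives the grading.

(2) Root a tree at $1$. If a vertex $j$ has two children $i$ and $i'$, apply
\[
\frac1{u_{ij}u_{i'j}}=\frac1{u_{ij}u_{i'i}}+\frac1{u_{i'j}u_{ii'}} .
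\]
In both new trees the sum of the distances to the root is larger, so the process ends with paths. Hence the $[\omega_\sigma]$ span $\cG_0$. The integral $\oint_\sigma h$ depends only on the part of $h$ of degree $-r$. A homogeneous germ without poles between $I$ and its complement, where we may assume $1\notin I$, is polynomial in the direction that translates the $u_i$ with $i\in I$. It is therefore a derivative of a germ in $\mathcal R$, and its integral vanishes. Finally, integrating $\omega_{\sigma'}$ over $u_{\sigma'(n)},u_{\sigma'(n-1)},\dots$ in turn shows that $\oint_\sigma\omega_{\sigma'}$ is $1$ for $\sigma=\sigma'$ and $0$ otherwise.
\end{proof}

For $i<n$ and $m\geq0$ put
\[
\Res_{i,m}h:=\Res_{u_n=u_i}(u_n-u_i)^m\,h\,du_n .
\]
This is a germ of the same kind in $n-1$ variables. It is degenerate if $h$ is, since either $I$ separates $i$ from $n$ and the residue vanishes, or $I$ induces a splitting of $\{1,\dots,n-1\}$ into two non-empty parts.

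\subsection{Elliptic functions with prescribed poles}
Fix $\tau$ in the upper half-plane and let $\Lambda:=\Z\tau+\Z$. The Kronecker function
\[
F(x,z):=\frac{\vartheta'(0;\tau)\,\vartheta(x+z;\tau)}{\vartheta(x;\tau)\,\vartheta(z;\tau)}
\]
is symmetric and has simple poles for $x\in\Lambda$ and for $z\in\Lambda$. Its residue at $x=0$ is $1$, and $F(x+m\tau+m',z)=e(-mz)F(x,z)$ for $m,m'\in\Z$ (see~\cite[Section~3]{Zag}).

We call $Z\in\h$ \emph{generic} if $\sum_{i\in I}Z_i\notin\Lambda$ for every non-empty proper subset $I$. Let $\mathcal M_Z$ be the space of meromorphic functions $S$ on $\h$, with poles only where some $u_{ij}\in\Lambda$, such that
\[
S(u+\lambda\tau+\lambda')=e(-\lambda\cdot Z)\,S(u)\qquad(\lambda,\lambda'\in P).
\]
For a tree $T$ define $Z_e$ by $u\cdot Z=\sum_{e\in T}u_eZ_e$. Then $Z_e$ is the sum of the $Z_i$ over one component of $T\setminus e$.

\begin{prop}\label{prop:ML}
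For generic $Z$, the map $\mathcal M_Z\to\cG$ sending a function to the class of its germ at $0$ is bijective. Its inverse $[h]\mapsto E[h](u;Z,\tau)$ is given on tree fractions by
\begin{equation}\label{eq:E}
E\Bigl[\prod_{e\in T}u_e^{-m_e-1}\Bigr]=\prod_{e\in T}\frac{(-1)^{m_e}}{m_e!}\,\frac{\partial^{m_e}F}{\partial x^{m_e}}(u_e,Z_e).
\end{equation}
If $h$ is homogeneous of degree $-w$, $\gamma\in\SL_2(\Z)$ and $J:=c\tau+d$, then
\begin{equation}\label{eq:Emod}
E[h]\Bigl(\frac uJ;\frac ZJ,\gamma\tau\Bigr)=J^w\,e\Bigl(\frac{c\,u\cdot Z}J\Bigr)\,E\Bigl[e\Bigl(-\frac{c\,u\cdot Z}J\Bigr)h\Bigr](u;Z,\tau).
\end{equation}
\end{prop}

\begin{proof}
The right-hand side of~\eqref{eq:E} lies in $\mathcal M_Z$ and differs from the tree fraction by a degenerate germ. This proves surjectivity.

We prove injectivity by induction on $n$, the case $n=1$ being trivial. Let $S\in\mathcal M_Z$ with $[S]=0$. The function $\Res_{i,m}S$ lies in $\mathcal M_{Z'}$, where $Z'$ is obtained from $Z$ by adding $Z_n$ to $Z_i$ and deleting $Z_n$. The vector $Z'$ is generic and $[\Res_{i,m}S]=0$, so $\Res_{i,m}S=0$. Thus $S$ is an entire function of $u_n$ for general $u_1,\dots,u_{n-1}$. It is a section of a line bundle of degree zero on $\C/\Lambda$, which is non-trivial because $Z_n\notin\Lambda$. Hence $S=0$.

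Multiply the left-hand side of~\eqref{eq:Emod} by $e(-c\,u\cdot Z/J)$. Under $u\mapsto u+\lambda(c\tau+d)$ the product is multiplied by $e(-c\lambda\cdot Z)$. Under $u\mapsto u+\lambda(a\tau+b)$ it is multiplied by $e(-a\lambda\cdot Z)$, as $c(a\tau+b)+1=aJ$. So it lies in $\mathcal M_Z$. Its class is that of $J^we(-c\,u\cdot Z/J)h$, and~\eqref{eq:Emod} follows.
\end{proof}

\begin{cor}\label{cor:test}
Let $n\geq2$ and $h\in\mathcal R$. The following are equivalent:
\begin{enumerate}[label={\upshape(\roman*)},leftmargin=*]
\item $[h]=0$;
\item $[\Res_{i,m}h]=0$ for all $i<n$ and $m\geq0$;
\item $[gh]_0=0$ for all polynomials $g$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (i) implies (ii) and (iii). The injectivity argument above, applied to $S=E[h]$, uses only (ii), so (ii) implies (i). Now assume (iii). Since $\Res_{i,0}$ preserves the grading of Lemma~\ref{lem:pf}, every germ $\Res_{i,m}h$ satisfies (iii). By induction on $n$ it satisfies (i), this being trivial for one variable. Hence (ii) holds.
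\end{proof}

\section{The spectral flows}\label{sec:forms}

\subsection{A family of quasi-Jacobi forms}
For $\bm w=(w_1,\dots,w_\ell)\in W^\ell$ and $u\in\h$ we write
\[
\bm wu:=(w_1u,\dots,w_\ell u),\qquad \sgn(\bm w):=\prod_s\sgn(w_s),\qquad Z_{\bm w}:=\sum_sw_s^{-1}z_s ,
\]
so that $\bm wu\cdot\bm z=u\cdot Z_{\bm w}$. Let $\bm t=(t_1,\dots,t_\ell)$ be a variable in $\h^\ell$. For holomorphic germs $f(\bm t)$ and $g(\bm t)$ at the origin, and for $\bm z$ such that all $Z_{\bm w}$ are generic, set
\begin{equation}\label{eq:Sigma}
h_{f,\bm w}(u):=\frac{f(\bm wu)}{\Delta(u)^k},\qquad
\Sigma_{f,g}(u):=\frac1{n!}\sum_{\bm w\in W^\ell}\sgn(\bm w)\,g(\bm wu)\,E[h_{f,\bm w}](u;Z_{\bm w},\tau).
\end{equation}
If $f$ is homogeneous of degree $m$, then $h_{f,\bm w}$ has degree $-r-(p-m)$. By Lemma~\ref{lem:pf}, $\Sigma_{f,g}$ therefore depends only on the Taylor polynomial of $f$ of degree $p$. We also put
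\[
e_{\bm\nu}(\bm t):=e(\bm\nu\cdot\bm t),\qquad U(\bm t):=\bigl(\Delta(t_1)/D(t_1)\bigr)^k .
\]
The germ $U$ is even, invertible and $W^\ell$-invariant. As $\bm\delta+L$ is Zariski dense in $\h^\ell$,
\begin{equation}\label{eq:span}
\text{the germs $e_{\bm\nu}U$ with $\bm\nu\in\bm\delta+L$ span all germs modulo terms of degree $>p$.}
\end{equation}
So an identity that is linear in $f$ and depends only on this Taylor polynomial needs to be checked only for $f=e_{\bm\nu}U$.

\begin{lem}\label{lem:regular}
The function $\Sigma_{f,g}$ is holomorphic at $u=0$. If we define $N_f(\bm z;\tau):=\Sigma_{f,1}(0)$, then $\Sigma_{f,g}(0)=g(0)N_f$, and
\begin{equation}\label{eq:flow}
N(\bm z+\bm\nu\tau;\tau)=N_{e_{\bm\nu}U}(\bm z;\tau)\qquad(\bm\nu\in\bm\delta+L).
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{eq:span} we may take $f=e_{\bm\nu}U$. By~\eqref{eq:E}, the product of $\Sigma_{f,g}$ with a fixed power of $\Delta$ is holomorphic at $u=0$, with Taylor coefficients meromorphic in $\bm z$. Holomorphy of $\Sigma_{f,g}$ and the formula for its value are linear conditions on these coefficients. So we may assume that $\bm z+\bm\nu\tau$ has small imaginary part.

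Now $h_{f,\bm w}(u)=e(\bm\nu\cdot\bm wu)D(u)^{-k}$ is defined on all of $\h$. It is periodic under $P$, because $\sum_sw_s^{-1}\nu_s\in k\rho+Q$. Since $k\geq1$, the series
\[
\sum_{\lambda\in P}e(\lambda\cdot Z_{\bm w})\,h_{f,\bm w}(u+\lambda\tau)
\]
converges exponentially and defines an element of $\mathcal M_{Z_{\bm w}}$. Near $u=0$ the term indexed by $\lambda$ has poles only along the hyperplanes $u_{ij}=0$ with $\lambda_i=\lambda_j$. Grouping the terms by the stabilizer $W_\lambda$, we see that those with $\lambda\neq0$ add up to a degenerate germ. Hence the series equals $E[h_{f,\bm w}]$, and
\[
\Sigma_{f,g}(u)=\frac1{n!}\sum_{\lambda\in P}D(u+\lambda\tau)^{-k}\sum_{\bm w\in W^\ell}\sgn(\bm w)\,e\bigl(\bm w\lambda\cdot(\bm z+\bm\nu\tau)\bigr)\,(ge_{\bm\nu})(\bm wu).
\]

Fix $\lambda$, and let $\Delta_\lambda$ be the product of the $u_{ij}$ with $i<j$ and $\lambda_i=\lambda_j$. The inner sum is the value at $\bm t=(u,\dots,u)$ of a holomorphic germ that is alternating under $W_\lambda$ in each of the $\ell$ variables $t_s$. It is therefore divisible by $\Delta_\lambda^\ell$. On the other hand, $D(u+\lambda\tau)^k$ is $\Delta_\lambda^{\ell-2}$ times a unit. So every term is holomorphic near $u=0$, and it vanishes at $u=0$ unless $W_\lambda$ is trivial. The series converges uniformly near $0$ after multiplication by $\Delta^k$, and hence, its terms being holomorphic, also without this factor. At $u=0$ the summand is $W$-invariant in $\lambda$, as $k\equiv\ell\pmod2$. The value is thus $g(0)N(\bm z+\bm\nu\tau;\tau)$.
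\end{proof}

The form $N_f$ is the constant term of $\Sigma_{f,1}$ along any general line through $u=0$. By~\eqref{eq:E} it is a polynomial in the Laurent coefficients at $x=0$ of the functions $F(x,\sum_{i\in I}Z_{\bm w,i})$. In particular it is meromorphic in $(\bm z,\tau)$, with poles only where some $Z_{\bm w}$ is not generic. Since $z_1$ is unconstrained on $\h_{\bm\mu}$, the restriction of $N_f$ to $\h_{\bm\mu}$ is defined.

\begin{prop}\label{prop:laws}
Let $\bm\nu,\bm\nu'\in L$, $\bm v\in W^\ell$, $\gamma\in\SL_2(\Z)$ and $J:=c\tau+d$. Then
\begin{align}
N_f(\bm z+\bm\nu\tau+\bm\nu';\tau)&=N_{e_{\bm\nu}f}(\bm z;\tau),\label{eq:ell}\\
N_f(\bm v\bm z;\tau)&=\sgn(\bm v)\,N_{f\circ\bm v}(\bm z;\tau),\label{eq:weyl}\\
(N_f|\gamma)(\bm z;\tau)&=J^p\,N_{f^\gamma}(\bm z;\tau),\qquad f^\gamma(\bm t):=e(-c\,\bm z\cdot\bm t/J)\,f(\bm t/J).\label{eq:mod}
\end{align}
\end{prop}

\begin{proof}
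The series~\eqref{eq:N} is periodic under $L$, so~\eqref{eq:ell} follows from~\eqref{eq:span} and~\eqref{eq:flow}. For~\eqref{eq:weyl}, substitute $\bm w\mapsto\bm v\bm w$ in~\eqref{eq:Sigma}. For~\eqref{eq:mod}, let $f$ be homogeneous of degree $m$ and put $g(\bm t):=e(c\,\bm z\cdot\bm t/J)$. By~\eqref{eq:Emod}, the function $\Sigma_{f,1}$ evaluated at $(u/J,\bm z/J,\gamma\tau)$ equals $J^{r+p-m}\Sigma_{f/g,\,g}$ evaluated at $(u,\bm z,\tau)$. Now set $u=0$ and apply Lemma~\ref{lem:regular}.
\end{proof}

\subsection{Linear relations}

\begin{defn}
Let $\cI\subset\C[\h^\ell]$ be the ideal of all $f$ such that $f(\bm wu)/\Delta(u)^k$ is degenerate for every $\bm w\in W^\ell$. Put $\mathsf H:=\C[\h^\ell]/\cI$, and let $\mathsf H_{\bm\mu}\subset\mathsf H$ be the subspace on which $W_{\bm\mu}$ acts by the sign character.
\end{defn}

The ideal $\cI$ is homogeneous and $W^\ell$-stable, and it contains all forms of degree greater than $p$. Thus holomorphic germs also have classes in $\mathsf H$. Clearly $N_f$ depends only on the class of $f$. By~\eqref{eq:weyl}, its restriction to $\h_{\bm\mu}$ depends only on the projection of this class to $\mathsf H_{\bm\mu}$. There are no further relations.

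\begin{prop}\label{prop:inj}
The map $f\mapsto N_f|_{\h_{\bm\mu}}$ is injective on $\mathsf H_{\bm\mu}$.
\end{prop}

\begin{proof}
Let $f$ be a $W_{\bm\mu}$-alternating polynomial with $N_f|_{\h_{\bm\mu}}=0$, and fix $\bm w\in W^\ell$. Translating $z_1$ by $Q\tau$ and using~\eqref{eq:ell}, we see that $g(t_1)f$ has the same two properties for every polynomial $g$. By Corollary~\ref{cor:test} it is therefore enough to prove $[h_{f,\bm w}]_0=0$. Write
\[
[h_{f,\bm w}]_0=\sum_\sigma a_\sigma[\omega_\sigma].
\]
We read off the $a_\sigma$ from the pole of $N_f$ along $Z_{\bm w}=0$.

Each map $Z_{\bm w'}:\h_{\bm\mu}\to\h$ is surjective. We claim that its kernel equals that of $Z_{\bm w}$ only if $\bm w'\in W_{\bm\mu}\bm wW$, where $W$ is embedded diagonally. Multiplying on the right by elements of $W$, we may assume $w_1=w_1'=1$. Two maps with the same kernel which agree on the variable $z_1$ are equal. So $w_s'w_s^{-1}$ fixes the $s$th factor of $\h_{\bm\mu}$ pointwise, and hence lies in the Young subgroup of $\mu^s$. This proves the claim. We can thus choose $\bm z^0\in\h_{\bm\mu}$ with
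\[
Z_{\bm w}(\bm z^0)=0,\qquad Z_{\bm w'}(\bm z^0)\notin Q\tau+Q\quad\text{for all }\bm w'\notin W_{\bm\mu}\bm wW .
\]

Let $\bm z'\in\h_{\bm\mu}$ be general and $Z:=Z_{\bm w}(\bm z')$. We compute the limit of $\varepsilon^rN_f(\bm z^0+\varepsilon\bm z')$ as $\varepsilon\to0$, term by term in~\eqref{eq:Sigma}. A product~\eqref{eq:E} has $r$ factors, each with at most a simple pole at $\varepsilon=0$. All of them are singular only if $Z_{\bm w'}(\bm z^0)\in Q\tau+Q$. Hence the terms outside the double coset contribute nothing.

Consider next the term indexed by $\bm w$. We have $\varepsilon F(x,\varepsilon z)\to1/z$ as a Laurent series in $x$, and this limit does not depend on $x$. So tree fractions with a multiple pole contribute nothing, and
\[
\varepsilon^rE[h_{f,\bm w}](u;\varepsilon Z,\tau)\longrightarrow
\Omega(Z):=\sum_\sigma a_\sigma\prod_{i=2}^n\frac1{Z_{\sigma(i)}+\dots+Z_{\sigma(n)}} .
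\]
Since $f$ is alternating and $k\equiv\ell\pmod2$, the other terms in the double coset are obtained from this one by permuting the coordinates of $u$. They have the same limit. Altogether,
\[
0=\lim_{\varepsilon\to0}\varepsilon^rN_f(\bm z^0+\varepsilon\bm z')=\frac{|W_{\bm\mu}\bm wW|}{n!}\,\sgn(\bm w)\,\Omega(Z).
\]
So $\Omega$ vanishes identically. Its iterated residue at $Z_{\sigma(n)}=0$, $Z_{\sigma(n-1)}=0$, \dots, $Z_{\sigma(2)}=0$ is $a_\sigma$, and hence all $a_\sigma$ are zero.
\end{proof}

\section{Quiver varieties}\label{sec:quiver}

\subsection{A residue criterion}\label{sec:criterion}
Consider the star-shaped quiver of $\bm\mu$, and let $\infty$ be the outer vertex of its first leg. The entry of $\alpha_{\bm\mu}$ at $\infty$ is $1$. For a dimension vector $\beta$ with $\beta_\infty=1$, let $\cQ(\beta)$ be the moduli space of $\beta$-dimensional representations of the preprojective algebra that are generated by their component at $\infty$. This is a smooth Nakajima quiver variety, with $\infty$ playing the role of the framing, and $\cQ_{\bm\mu}:=\cQ(\alpha_{\bm\mu})$. It carries tautological bundles $\mathcal E_v$, with $\mathcal E_\infty$ trivial. We denote their Chern roots by $x_{v,i}$, so that $x_\infty=0$. The nilpotent representations form a projective subvariety $\mathcal L(\beta)$ whose inclusion in $\cQ(\beta)$ is a homotopy equivalence.

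For $v\neq\infty$ let $\beta'$ be obtained by increasing $\beta_v$ by one. The \emph{Hecke correspondence} $\mathcal P\subset\cQ(\beta)\times\cQ(\beta')$ consists of the pairs $(M,M')$ in which $M$ is a quotient of $M'$. It is smooth and Lagrangian~\cite{Nak}. Let $\pi$ and $\pi'$ be its projections, and let $x$ be the first Chern class of the line bundle $\ker(M'\to M)$. A polynomial $\theta$ in $x$ and the tautological Chern classes defines a \emph{Hecke operator}
\[
H_*(\mathcal L(\beta))\to H_*(\mathcal L(\beta')),\qquad \xi\mapsto\pi'_*(\theta\cap\pi^!\xi).
\]
We use two known results.
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=*]
\item The Chern classes of the bundles $\mathcal E_v$ generate $H^*(\cQ(\beta))$ \cite[Theorem~1.2]{MN}.
\item The space $\bigoplus_\beta H_*(\mathcal L(\beta))$ is generated under the Hecke operators by the class of the point $\cQ(\beta_0)$, where $\beta_0$ is supported at $\infty$.
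\end{enumerate}
Statement (b) holds for any quiver without loops. It is proved in equivariant $K$-theory in~\cite[Proposition~12.3.2]{Nak}, for the transposed stability condition. The form above follows by forgetting equivariance and applying the Riemann--Roch isomorphism, using~\cite[Theorem~7.3.5]{Nak}; the Todd classes that arise are tautological. See also~\cite{SV}.

Let $\phi$ be a polynomial in the Chern roots of $\cQ_{\bm\mu}$ that is symmetric at each vertex. We view it as a translation-invariant polynomial in all the $x_{v,i}$, including $x_\infty$. Let
\[
K:=\prod_v\prod_{i<j}(x_{v,i}-x_{v,j})^2\Big/\prod_{\{v,v'\}}\prod_{i,j}(x_{v,i}-x_{v',j}),
\]
where $\{v,v'\}$ runs over the edges of the quiver; the overall sign is irrelevant. Section~\ref{sec:prelim} applies to $\phi K$, with the Chern roots in place of $u_1,\dots,u_n$ and $x_\infty$ in place of $u_1$.

\begin{prop}\label{prop:criterion}
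The class of $\phi$ in $H^*(\cQ_{\bm\mu})$ vanishes if and only if $\phi K$ is degenerate.
\end{prop}

\begin{proof}
On $\cQ(\beta)$ the preprojective relation at $v\neq\infty$ gives a complex
\[
\mathcal E_v\longrightarrow\mathcal F\longrightarrow\mathcal E_v,\qquad \mathcal F:=\bigoplus_{v'\sim v}\mathcal E_{v'} ,
\]
where $v'$ runs over the neighbors of $v$. The second map is surjective; let $\mathcal K$ be its kernel. A point of $\mathcal P$ over $M$ is given by $M'_v=\mathcal F/H$, where $H\subset\mathcal K$ is a hyperplane containing the image of the first map. Thus $\mathcal P$ is the zero locus of $\mathcal E_v\to\mathcal K/H$ in the bundle of hyperplanes of $\mathcal K$. It has the expected codimension, and $x=c_1(\mathcal K/H)$. The push-forward formula for projective bundles gives
\[
\int_{\pi'_*(\theta\cap\pi^!\xi)}\psi=\int_\xi\frac1{2\pi\mathrm i}\oint\theta\,\psi\,\frac{\prod_i(x-x_{v,i})^2}{\prod_{v'\sim v}\prod_j(x-x_{v',j})}\,dx
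\]
for every tautological class $\psi$ on $\cQ(\beta')$. Here $x$ is the additional Chern root at $v$, and the contour encloses all the other roots.

Iterating this formula, we find that $\phi$ evaluated on a class produced by a sequence of Hecke operators equals $\oint_\sigma g\phi K$ for some polynomial $g$. The ordering $\sigma$ is the order in which the roots are added. Every ordering starting with $x_\infty$ occurs, and the choices $\theta=x^m$ produce every monomial $g$ up to sign. By (b), the class of $\phi$ vanishes if and only if $\oint_\sigma g\phi K=0$ for all $\sigma$ and $g$. By Lemma~\ref{lem:pf}\,(2) and Corollary~\ref{cor:test}, this means $[\phi K]=0$.
\end{proof}

\subsection{Removing the legs}
Let $\Delta_{\bm\mu}(\bm t)$ be the product of the positive roots of $W_{\bm\mu}$. It has degree $p-p_{\bm\mu}$.

\begin{thm}\label{thm:coh}
There is an isomorphism of graded rings $H^{2*}(\cQ)\cong\mathsf H$. More generally, $H^{2m}(\cQ_{\bm\mu})$ is isomorphic to the part of $\mathsf H_{\bm\mu}$ of degree $m+p-p_{\bm\mu}$.
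\end{thm}

\begin{proof}
For $\phi$ as above, define $f_\phi\in\C[\h^\ell]^{W_{\bm\mu}}$ as follows. Substitute the coordinates of $t_1$ for the roots at the center. For a vertex of dimension $m$ on the $s$th leg, substitute the first $m$ coordinates of $t_s$. The ring $\C[\h^\ell]^{W_{\bm\mu}}$ is generated by the power sums of these initial segments and of the full vectors $t_s$, and the power sums of $t_s$ and of $t_1$ agree modulo $\cI$. Hence $\phi\mapsto f_\phi\Delta_{\bm\mu}$ maps onto $\mathsf H_{\bm\mu}$. By (a) and Proposition~\ref{prop:criterion}, it remains to show that
\begin{equation}\label{eq:legs}
[\phi K]=0\quad\Longleftrightarrow\quad f_\phi\Delta_{\bm\mu}\in\cI .
\end{equation}

We use Corollary~\ref{cor:test}\,(ii) to eliminate the variables of a leg one at a time, starting from its outer end. Suppose that we have reached a vertex with variables $y_1,\dots,y_m$, and let $y'_j$ be the variables of the next vertex. Assume that the $y_i$ have been divided into blocks, and that the part of the kernel which involves them is
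\begin{equation}\label{eq:step}
\pm\frac{\Delta(y)^2}{\Delta^\times(y)\prod_{i,j}(y_i-y'_j)},
\end{equation}
where $\Delta^\times(y)$ is the product of the differences between variables in different blocks. At the outer end this holds with a single block.

The polynomial $\Delta(y)^2/\Delta^\times(y)$ vanishes whenever two of the $y_i$ coincide. So, as we eliminate $y_1,\dots,y_m$ in turn, each $y_i$ has only simple poles, located at those $y'_j$ that have not been used before. The resulting iterated residues are indexed by the injections from the variables $y$ to the variables~$y'$. If $I$ is the image of such an injection, the residue of~\eqref{eq:step} is
\[
\pm\frac{\Delta(y'_I)^2}{\Delta^\times(y'_I)\prod_{i\in I}\prod_{j\neq i}(y'_i-y'_j)}=\pm\frac1{\Delta^\times(y')},
\]
where the complement of $I$ forms a new block. Multiplied by the factor $\Delta(y')^2$ of $K$, this restores our assumption at the next vertex.

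After all legs are removed, only the central variables $u$ are left. The injections chosen along the legs are recorded by an element $\bm w\in W^\ell$, and every $\bm w$ occurs. The corresponding residue of $\phi K$ is
\[
\pm f_\phi(\bm wu)\,\Delta(u)^2\cdot\frac{\Delta_{\bm\mu}(\bm wu)}{\Delta(u)^\ell}=\pm h_{f_\phi\Delta_{\bm\mu},\,\bm w}(u).
\]
So $\phi K$ is degenerate if and only if all these germs are, which is~\eqref{eq:legs}.
\end{proof}

\subsection{The modular representation}

\begin{proof}[Proof of Theorems~\ref{thm:main1} and~\ref{thm:main2}]
By~\eqref{eq:span} and~\eqref{eq:flow}, $\cV_0$ consists of all the forms $N_f$. Proposition~\ref{prop:inj}, with all punctures full, identifies it with $\mathsf H$. By~\eqref{eq:ell}, translation by $\bm\nu\tau$ acts as multiplication by $e_{\bm\nu}$, and these elements span $\mathsf H$. Together with Theorem~\ref{thm:coh} this proves Theorem~\ref{thm:main1}\,(1).

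Theorem~\ref{thm:main1}\,(2) is a special case of Theorem~\ref{thm:main2}, so from now on all functions are restricted to $\h_{\bm\mu}$. Let $\mathsf H_{\bm\mu,m}$ be the part of $\mathsf H_{\bm\mu}$ of degree $m$. For $f\in\mathsf H_{\bm\mu,m}$ and a row vector $(c,d)\in\C^2$ put
\[
N_f^{(c,d)}:=\sum_{i=0}^{p-m}\frac{(-2\pi\mathrm ic)^i}{i!}\,(c\tau+d)^{p-m-i}\,N_{(\bm z\cdot\bm t)^if}(\bm z;\tau).
\]
This is a homogeneous polynomial of degree $p-m$ in $(c,d)$. So there is a linear map $\Theta$ from $\bigoplus_m\mathsf H_{\bm\mu,m}\otimes\Sym^{p-m}(\C^2)$ to meromorphic functions such that
\[
\Theta\bigl(f\otimes(c,d)^{p-m}\bigr)=N_f^{(c,d)}.
\]
Since $\mathsf H$ vanishes above degree $p$, equation~\eqref{eq:mod} says that $N_f|\gamma=N_f^{(0,1)\gamma}$. Primitive integer vectors are Zariski dense in $\C^2$, so $\Theta$ is $\SL_2(\Z)$-equivariant and its image is $\cV_{\bm\mu}$.

Suppose that $\Theta(\xi)=0$. By definition, $\Theta(\xi)$ is a polynomial in $\tau$ and the coordinates of $\bm z$ whose coefficients are forms $N_f$ with $f\in\mathsf H_{\bm\mu}$. These forms are invariant under $\tau\mapsto\tau+1$ and under translation by the lattice $L\cap\h_{\bm\mu}$. Hence every coefficient vanishes. The part of degree zero in $\bm z$ is given by
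\[
f\otimes(c,d)^{p-m}\longmapsto(c\tau+d)^{p-m}N_f .
\]
The rule $(c,d)^{p-m}\mapsto(c\tau+d)^{p-m}$ embeds $\Sym^{p-m}(\C^2)$ in $\C[\tau]$, and $f\mapsto N_f$ is injective on $\bigoplus_m\mathsf H_{\bm\mu,m}$ by Proposition~\ref{prop:inj}. Thus $\xi=0$, and $\Theta$ is an isomorphism onto $\cV_{\bm\mu}$.

Theorem~\ref{thm:coh} now gives the stated decomposition. The matrix $\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$ acts on $\Sym^m(\C^2)$ by one Jordan block of size $m+1$, so the count of blocks follows from~\eqref{eq:Kac}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unflavored}]
By~\eqref{eq:flow} we have $N(\bm z;\tau)=N_{e_{\bm\delta}U}(\bm z-\bm\delta\tau;\tau)$. For $\gamma\in\Gamma$ the vectors $(1-a)\bm\delta$ and $b\bm\delta$ lie in $L$. Applying~\eqref{eq:mod} at the point $\bm z-(a\tau+b)\bm\delta$, and then~\eqref{eq:ell}, we obtain
\[
(N|\gamma)(\bm z;\tau)=J^pN_f(\bm z-\bm\delta\tau;\tau),\qquad f(\bm t)=e_{\bm\delta}(\bm t)\,e(-c\,\bm z\cdot\bm t/J)\,U(\bm t/J).
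\]
Expand the last two factors of $f$ up to degree $p$. As $U$ is even, $N|\gamma$ is a polynomial in $(c,d)$ whose homogeneous parts have degrees $p,p-2,\dots$, with coefficients independent of $\gamma$. The number of monomials of these degrees is $(p+1)+(p-1)+\dots=\lfloor(p+2)^2/4\rfloor$. Finally, divide by $\prod_s\Delta(z_s)$ and let $\bm z\to0$. By the Weyl dimension formula, this sends $N|\gamma$ to a fixed non-zero multiple of $J^{-\kappa}F_{\mathfrak{sl}_n,\ell,k}(\gamma\tau)$.
\end{proof}

\begin{rem}
In genus $g\geq1$ the exponent in~\eqref{eq:N} is $k=2g-2+\ell\geq\ell$. The terms on the walls in the proof of Lemma~\ref{lem:regular} then no longer vanish, and the quiver acquires $g$ loops, so that (b) no longer applies. We leave this case open, as well as the case in which no puncture is full.
\end{rem}

\appendix
\section{Examples of low rank}\label{sec:examples}

\subsection{Rank one}
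Let $n=2$, so that $p=\ell-3$. Write $F(x,z)=x^{-1}+\sum_{m\geq0}g_m(z)x^m$, and use the coordinates $t_{s,1}-t_{s,2}$ on $\h^\ell$. For $f$ homogeneous of degree $m\leq p$, equations~\eqref{eq:E} and~\eqref{eq:Sigma} give
\[
N_f=\frac{(-1)^{p-m}}2\sum_{\bm\epsilon\in\{\pm1\}^\ell}\epsilon_1\cdots\epsilon_\ell\,f(\bm\epsilon)\,g_{p-m}(\epsilon_1z_{1,1}+\dots+\epsilon_\ell z_{\ell,1}).
\]
For even $\ell$, summing over the homogeneous parts of $U$ recovers the closed formula of~\cite{PP}. In degree $m\leq p$, the ideal $\cI$ consists of the forms vanishing on $\{\pm1\}^\ell$. The restrictions of forms of degree $m$ to this set have as a basis the square-free monomials of degrees $m,m-2,\dots$. Hence
\[
A_\alpha(y)=\sum_{m=0}^{\ell-3}y^{\ell-3-m}\sum_{i=0}^m\binom{\ell-1}i,\qquad \dim\cV=2^{\ell-4}(\ell-1)(\ell-2).
\]

\subsection{A table}
The last column lists the sizes of the Jordan blocks, with multiplicities as exponents.
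\[
\begin{array}{c|l|c|c|l}
(n,\ell)&A_\alpha(y)&\dim\cV_0&\dim\cV&\text{Jordan type}\\\hline
(2,3)&1&1&1&1\\
(2,4)&y+4&5&6&2,\ 1^4\\
(2,5)&y^2+5y+11&17&24&3,\ 2^5,\ 1^{11}\\
(3,3)&y+6&7&8&2,\ 1^6\\
(4,3)&y^3+9y^2+43y+108&161&225&4,\ 3^9,\ 2^{43},\ 1^{108}
\end{array}
\]
The second and fourth rows belong to the affine vertex algebras $L_{-2}(D_4)$ and $L_{-3}(E_6)$~\cite{Ara}. In these cases $\alpha$ is the primitive imaginary root of affine type $D_4$ or $E_6$, and $\cQ$ is the minimal resolution of the corresponding Kleinian singularity.

\end{document}
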